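\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\B}{\mathbb{B}}
\newcommand{\id}{\mathrm{Id}}

\begin{document}

\title[The non-Abelian X-ray transform: an elementary proof]
{An elementary proof of injectivity for the non-Abelian X-ray transform on surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Paternain and Salo proved that on a simple surface a connection and a Higgs field
with values in $\mathfrak{gl}(n,\C)$ are determined up to gauge by their scattering
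data. We give a short, self-contained proof of this theorem. It uses no loop group
factorization, no microlocal analysis and no reduction to the unitary case. One
scalar energy estimate is applied twice, the second time after multiplication by a
partial Fourier sum of an ordinary integrating factor.
\end{abstract}

\maketitle

\section{Introduction}

A linear system $\dot U+\A U=0$ posed along a geodesic of a surface with boundary
relates the values of $U$ at the two endpoints by an invertible matrix. These
matrices, one for each geodesic, form the \emph{non-Abelian X-ray transform} of
$\A$. Paternain and Salo \cite{PS} showed that on a simple surface they determine
$\A$ up to gauge when $\A$ is the sum of a connection and a matrix field. Our
purpose is to derive their theorem from integration by parts and Fourier series.

\subsection{Statement of results}
Throughout, $(M,g)$ is a \emph{simple surface}: it is compact and oriented, its
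boundary is strictly convex, every geodesic reaches the boundary in finite time,
and there are no conjugate points. We write $SM$ for the unit circle bundle,
$\varphi_t$ for the geodesic flow, $X$ for its generator and $\tau(z)$ for the exit
time of $z=(x,v)\in SM$. If $\nu$ denotes the outward unit normal, then
$\partial SM$ is the union of
\[
\partial_{\pm}SM=\{(x,v)\in \partial SM:\ \pm g(v,\nu)\le 0\}.
\]

By a \emph{pair} $(A,\Phi)$ we mean a smooth $1$-form $A$ and a smooth function
$\Phi$ on $M$, both with values in $\mathfrak{gl}(n,\C)=\C^{n\times n}$. We identify
it with the function $\A(x,v)=A_x(v)+\Phi(x)$ on $SM$. Solving an ordinary
differential equation along each geodesic gives $U_{\A}:SM\to GL(n,\C)$ with
\[
XU_{\A}+\A U_{\A}=0,\qquad U_{\A}|_{\partial_-SM}=\id .
\]
The non-Abelian X-ray transform, or \emph{scattering data}, of the pair is
$C_{A,\Phi}=U_{\A}|_{\partial_+SM}$.

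\begin{Theorem}[{\cite[Theorem 1.1]{PS}}]\label{thm:nonabelian}
Let $(A,\Phi)$ and $(B,\Psi)$ be pairs on a simple surface with
$C_{A,\Phi}=C_{B,\Psi}$. Then there is a smooth $u:M\to GL(n,\C)$ such that
$u|_{\partial M}=\id$ and
\[
B=u^{-1}du+u^{-1}Au,\qquad \Psi=u^{-1}\Phi u .
\]
\end{Theorem}

The theorem has a linear companion. For $\A\in C^\infty(SM,\C^{n\times n})$ and
$f\in C^\infty(SM,\C^n)$, let $u^f$ be the solution along geodesics of
\[
Xu^f+\A u^f=-f,\qquad u^f|_{\partial_-SM}=0 .
\]
The \emph{attenuated X-ray transform} of $f$ is $I_{\A}f=u^f|_{\partial_+SM}$.

\begin{Theorem}[{\cite[Theorem 1.2]{PS}}]\label{thm:linear}
Let $\A=A+\Phi$ be a pair on a simple surface. Let $f(x,v)=F(x)+\alpha_x(v)$, where
the function $F$ and the $1$-form $\alpha$ are smooth and $\C^n$-valued. If
$I_{\A}f=0$, then $F=\Phi p$ and $\alpha=dp+Ap$ for some $p\in C^\infty(M,\C^n)$
vanishing on $\partial M$.
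\end{Theorem}

Both results come down to showing that a certain solution $u$ of a transport
equation has no positive Fourier modes in $v$. We multiply $u$ by an explicit scalar
factor $e^{sw}$ and call $q$ the sum of the positive modes of the product. Let $V$
denote the derivative in the angle of $v$. A scalar energy estimate, applied to $q$,
gives
\[
\sqrt{s}\,\|q\|\le C_1\|Vq\| .
\]
The same estimate applied to $Tq$, where $T$ is a trigonometric polynomial in $v$
which nearly solves $XT=T\A$, gives
\[
\|Vq\|\le C_2\|q\|
\]
for large $s$. The constants do not depend on $s$, so $q=0$ once $s$ is large enough.

\subsection{Motivation}
Theorem \ref{thm:nonabelian} is the uniqueness statement behind the recovery of a
connection from parallel transport and behind polarimetric neutron tomography; see
\cite[Section 1.2]{PS}. Its proof in \cite{PS} rests on three substantial results:
\begin{enumerate}
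\item the factorization of a loop in $GL(n,\C)$ into a holomorphic and a unitary
factor, both depending smoothly on the loop \cite[Theorem 8.1.1]{PS86};
\item the theorem for skew-hermitian pairs \cite{PSU12}, obtained from a matrix
energy identity with connection and Higgs field terms;
\item the surjectivity of the adjoint X-ray transform \cite{PU05}, obtained by
microlocal analysis, which supplies the integrating factors for (2).
\end{enumerate}
The argument below neither quotes nor reproves any of them. Truncating a Fourier
series takes the place of (1). The pair never enters our energy identity, so (2)
is not needed. The function $e^{N\chi}$, with $\chi$ the angle at which a geodesic
enters a slightly larger surface, takes the place of (3).

What we do quote is textbook material: the structure equations of $SM$, the
existence of a slightly larger simple surface, the Morse lemma, and Whitney's theorem
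on even functions. The last two serve only to reprove a standard regularity lemma
which is also used in \cite{PS}.

\subsection{Comparison with existing literature}
For the Euclidean problem we refer to Novikov \cite{No} and Eskin \cite{E}. Energy
methods under smallness assumptions go back to Vertgeim \cite{V} and Sharafutdinov
\cite{Sh}. Paternain, Salo and Uhlmann \cite{PSU12} treated all skew-hermitian pairs
on simple surfaces. Paternain and Salo treated general pairs, first in negative
curvature \cite{PS18} and then on all simple surfaces \cite{PS}.

We know of no proof in that generality other than the one by loop groups. It has been
adapted to other flows in \cite{JKR}, and it is an input to the construction of
matrix holomorphic integrating factors in \cite{BP}. The recent work \cite{EG} on
skew-hermitian pairs on asymptotically hyperbolic surfaces follows the route of (2)
and (3). The preprints \cite{T1,T2} announce results on tensor tomography beyond
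simple surfaces. Their full texts were not available to us, and nothing here depends
on them.

Several of our ingredients are borrowed. The idea of creating a large positive term
in the Pestov identity by means of a scalar holomorphic integrating factor is from
\cite{PSU12}, and so is the reduction in Section \ref{sec:pseudo}. Lemma
\ref{lem:pestov} is the scalar identity of that paper, without Higgs field, combined
with a shift of Fourier modes as in \cite{PSU13}. The passage from a first integral
to an integrating factor in Lemma \ref{lem:w} is that of \cite{PU05,SU11}, and
replacing $\chi$ by $e^{N\chi}$ is the convexification familiar from Carleman
estimates. The closest precedent for our strategy is Appendix B of the arXiv version
of \cite{PS18}. There scalar integrating factors are brought to bear on non-unitary
connections through a weighted estimate which assumes non-positive curvature.

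Two points are new as far as we know. The first is that a single explicit first
integral provides all the positivity that is required. The second is the use of the
truncated integrating factor $T$ in the proof of Theorem \ref{thm:holomorphic}.

\section{Preliminaries}\label{sec:prelim}

The facts recalled here can be found in \cite{GK,PSU23}. Let $V$ generate the
rotation of the fibres of $SM$ and let $K$ be the Gaussian curvature. The vector
fields $X$, $X_\perp:=[X,V]$ and $V$ form a frame of $SM$, and
\begin{equation}\label{eq:structure}
[X,V]=X_\perp,\qquad [V,X_\perp]=X,\qquad [X,X_\perp]=-KV .
\end{equation}
They preserve the Liouville measure, which defines the inner product
$(\cdot,\cdot)$ and the norm $\|\cdot\|$ of $L^2(SM,\C^n)$. The field $V$ is tangent
to $\partial SM$. For a matrix function, $\|\cdot\|_\infty$ is the maximum over $SM$
of the operator norm.

A smooth scalar, vector or matrix function on $SM$ has an orthogonal expansion
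$u=\sum_{k\in\Z}u_k$ with $Vu_k=iku_k$. This series and each of its subseries
converge in $C^\infty(SM)$. The mode $u_0$ is the fibre average of $u$, and we regard
it as a function on $M$. We set
\[
\Pi_m u=\sum_{k>m}u_k,\qquad V_m=V-im .
\]
Since $\Pi_m$ and $V_m$ act fibre by fibre, they preserve the condition
$u|_{\partial SM}=0$.

\begin{Definition}
A smooth function $u$ has \emph{degree $\le m$} if $\Pi_mu=0$. No condition is placed
on the modes $k\le m$.
\end{Definition}

A product of functions of degrees $\le m$ and $\le m'$ has degree $\le m+m'$. In
particular, if $w$ has degree $\le 0$, then so does $e^w$, by its power series. By
\eqref{eq:structure} the operators $\eta_\pm=(X\pm iX_\perp)/2$ satisfy
$[V,\eta_\pm]=\pm i\eta_\pm$, and therefore
\begin{equation}\label{eq:modes}
(Xu)_k=\eta_+u_{k-1}+\eta_-u_{k+1}.
\end{equation}

Fix a simple surface $M_1$ which contains $M$ in its interior
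\cite[Section 3.8]{PSU23}. Functions on $SM$ will be extended smoothly to $SM_1$ when
necessary.

\begin{Lemma}\label{lem:flow}
There are smooth real functions $t,\chi,y$ on $SM$ such that
\begin{enumerate}
\item[(a)] $t>0$ and $Xt=1$;
\item[(b)] $X\chi=0$ and $d\chi$ vanishes nowhere;
\item[(c)] $y>0$ and $X^2y+Ky=0$.
\end{enumerate}
Moreover, for each $\A\in C^\infty(SM,\C^{n\times n})$ there is a smooth
$S:SM\to GL(n,\C)$ with $XS=S\A$.
\end{Lemma}

\begin{proof}
Each point in the interior of $SM_1$ is uniquely of the form $\varphi_t(z')$, where
$0<t$ and $z'\in\partial SM_1$ points strictly into $M_1$. As $X$ is transversal to
$\partial SM_1$ at $z'$, the variables $(z',t)$ are smooth coordinates, in which
$X=\partial_t$. This gives (a). For (b), let $\chi\in(-\pi/2,\pi/2)$ be the signed
angle between $z'$ and the inward normal, which is a coordinate function. For (c),
solve $\partial_t^2y+Ky=0$ with $y=0$ and $\partial_ty=1$ at $t=0$. Then $y>0$ for
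$t>0$ because $M_1$ has no conjugate points. Finally, solve $\partial_tS=S\A$ with
$S=\id$ at $t=0$.
\end{proof}

\section{The pseudo-linearization identity}\label{sec:pseudo}

The two statements in this section are known, see \cite[Sections 5 and 8]{PSU12}. We
include their proofs for completeness.

\subsection{Attenuated X-ray transforms}
In general $u^f$ fails to be smooth at vectors tangent to $\partial M$. This does not
happen on the kernel of $I_{\A}$, by an argument which goes back to \cite{PU05}.

\begin{Lemma}\label{lem:smooth}
Let $\A$ and $f$ be smooth on $SM$. If $I_{\A}f=0$, then $u^f$ is smooth on $SM$ and
vanishes on $\partial SM$.
\end{Lemma}

\begin{proof}
The vanishing is immediate. Let $[\tau_-(z),\tau(z)]$ be the interval of times for
which the geodesic $\gamma_z$ lies in $M$. Take $S$ as constructed in Lemma
\ref{lem:flow} on the interior of $SM_1$, and consider the smooth function
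\[
G(z,a)=\int_0^a (Sf)(\varphi_{a'}(z))\,da' .
\]
We have $X(Su^f)=-Sf$, and $u^f$ vanishes at both ends of $\gamma_z$. Hence
$(Su^f)(z)=G(z,\tau(z))=G(z,\tau_-(z))$. If $z$ is not tangent to $\partial M$, then
$\gamma_z$ exits transversally and $\tau$ is smooth near $z$, so $u^f$ is too.

Suppose $z_0$ is tangent to $\partial M$, and write $M=\{\rho\ge0\}$ with
$d\rho\neq0$ on $\partial M$. By strict convexity $a\mapsto\rho(\gamma_{z_0}(a))$ has
a non-degenerate maximum at $a=0$, with value $0$. The Morse lemma with parameters
gives a smooth change of variable $a=a(z,\sigma)$ near $(z_0,0)$ and a smooth function
$\mu$ with $\rho(\gamma_z(a))=\mu(z)-\sigma^2$. For $z\in SM$ near $z_0$ we thus have
$\mu(z)\ge0$, and the times $\tau_-(z),\tau(z)$ correspond to
$\sigma=\pm\sqrt{\mu(z)}$. It follows that
\[
(Su^f)(z)=H\big(z,\sqrt{\mu(z)}\big),\qquad
H(z,\sigma):=\tfrac12\big[G(z,a(z,\sigma))+G(z,a(z,-\sigma))\big].
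\]
By Whitney's theorem (\cite{W}, see also \cite[Appendix C]{H}), a smooth function of
$(z,\sigma)$ which is even in $\sigma$ is a smooth function of $(z,\sigma^2)$. Applying
this to $H$ shows that $u^f$ is smooth near $z_0$.
\end{proof}

\subsection{Pseudo-linearization}
Given pairs $\A=A+\Phi$ and $\B=B+\Psi$, let $\mathbb{D}$ act on $Y\in\C^{n\times n}$ by
$\mathbb{D}Y=\A Y-Y\B$. Then $\mathbb{D}$ is itself a pair, with $n^2$ in place of $n$.

\begin{Lemma}\label{lem:pseudo}
For the attenuation $\mathbb{D}$ and the source $f=\A-\B$ one has
$u^f=U_{\A}U_{\B}^{-1}-\id$. In particular
\[
I_{\mathbb{D}}(\A-\B)=C_{A,\Phi}C_{B,\Psi}^{-1}-\id .
\]
\end{Lemma}

\begin{proof}
Along each geodesic, $U=U_{\A}U_{\B}^{-1}$ satisfies
\begin{equation}\label{eq:gauge}
XU+\A U-U\B=0 .
\end{equation}
Thus $(X+\mathbb{D})(U-\id)=-(\A-\B)$, and $U-\id$ vanishes on $\partial_-SM$.
\end{proof}

\section{A scalar energy estimate}\label{sec:estimate}

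No attenuation appears in this section. All operators are scalar, and they act on
$\C^n$-valued functions component by component.

\subsection{An explicit integrating factor}
Put $\Delta=X^2+X_\perp^2+V^2$. By \eqref{eq:structure},
\[
[V,X^2]=-(X_\perp X+XX_\perp)=-[V,X_\perp^2].
\]
So $\Delta$ commutes with $V$, and hence with fibre averaging.

\begin{Lemma}\label{lem:w}
There are $\phi\in C^\infty(M,\R)$ and $w\in C^\infty(SM,\C)$ such that $w$ has degree
$\le0$ and
\[
\Delta\phi\ge1,\qquad Xw=iX_\perp\phi .
\]
\end{Lemma}

\begin{proof}
With $\chi$ from Lemma \ref{lem:flow}(b),
\[
\Delta e^{N\chi}
=e^{N\chi}\Big(N^2\big[(X_\perp\chi)^2+(V\chi)^2\big]+N\Delta\chi\Big).
\]
The square bracket is positive on the compact set $SM$, so $\Delta e^{N\chi}>0$ for
large $N$. A positive multiple $\psi$ of $e^{N\chi}$ then satisfies $X\psi=0$ and
$\Delta\psi\ge1$. Define
\[
\phi=\psi_0,\qquad w=\psi_0+2\sum_{j\ge1}\psi_{-2j}.
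\]
We have $\Delta\phi=(\Delta\psi)_0\ge1$. By \eqref{eq:modes}, $Xw$ contains only odd
modes $k\le1$. For odd $k\le-3$ we get $(Xw)_k=2(X\psi)_k=0$, while
\[
(Xw)_{-1}=2(X\psi)_{-1}-\eta_-\psi_0=-\eta_-\phi,\qquad (Xw)_1=\eta_+\phi .
\]
Hence $Xw=(\eta_+-\eta_-)\phi=iX_\perp\phi$.
\end{proof}

We fix these $\phi$ and $w$, and for $s\in\R$ we set
\begin{equation}\label{eq:Xs}
X_s:=e^{sw}\circ X\circ e^{-sw}=X-is(X_\perp\phi).
\end{equation}
The function $X_\perp\phi$ contains only the modes $\pm1$, so $X_s$, like $X$, sends
mode $k$ to modes $k\pm1$. This function is also real. Therefore $X_s$ is formally
skew-adjoint and
\begin{equation}\label{eq:leibniz}
X|h|^2=2\operatorname{Re}\langle X_sh,h\rangle_{\C^n}.
\end{equation}

\subsection{The estimate}
In the next two lemmas $h\in C^\infty(SM,\C^n)$ vanishes on $\partial SM$.

\begin{Lemma}[Pestov identity]\label{lem:pestov}
For all $s\in\R$ and $m\in\Z$,
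\begin{align*}
\|V_mX_sh\|^2-\|X_sh\|^2
={}&\|X_sV_mh\|^2-(KV_mh,V_mh)\\
&+\sum_{k}(k-m)\big((s\Delta\phi-mK)h_k,h_k\big).
\end{align*}
\end{Lemma}

\begin{proof}
Write $P=X_s$ and $Q=[P,V_m]$. Since $V\phi=0$, \eqref{eq:structure} gives
$VX_\perp\phi=X\phi$ and $VX\phi=-X_\perp\phi$. Consequently
$Q=X_\perp+is(X\phi)$, and
\[
[V_m,Q]=P,\qquad [P,Q]=-KV+is\Delta\phi=-KV_m+i(s\Delta\phi-mK).
\]
From $PV_m=V_mP+Q$ we obtain
\[
[PV_m,V_mP]=[Q,V_mP]=-P^2-V_m[P,Q].
\]
Now integrate by parts. There are no boundary terms, because $h$ and $V_mh$ vanish on
$\partial SM$ and $V$ is tangent to it. We find
\[
\|V_mPh\|^2-\|PV_mh\|^2=([PV_m,V_mP]h,h)=\|Ph\|^2+([P,Q]h,V_mh).
\]
It remains to insert the formula for $[P,Q]$ and to use $V_mh_k=i(k-m)h_k$, noting
that $s\Delta\phi-mK$ is a function on $M$.
\end{proof}

The absence of conjugate points is used only in the following standard inequality.

\begin{Lemma}\label{lem:index}
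There is $c>0$, independent of $s$ and $h$, such that
\[
\|X_sh\|^2-(Kh,h)\ge c^2\|h\|^2 .
\]
\end{Lemma}

\begin{proof}
Take $t$ and $y$ from Lemma \ref{lem:flow} and let $\ell=\max_{SM}t$. By
\eqref{eq:leibniz},
\[
\|h\|^2=\int_{SM}(Xt)|h|^2=-2\operatorname{Re}(tX_sh,h),
\qquad\text{so}\qquad \|h\|\le2\ell\|X_sh\|.
\]
The function $r=Xy/y$ satisfies $Xr+r^2=-K$, and $yX_s(h/y)=X_sh-rh$. Using
\eqref{eq:leibniz} again,
\[
\|yX_s(h/y)\|^2=\|X_sh\|^2+\int_{SM}(Xr+r^2)|h|^2=\|X_sh\|^2-(Kh,h).
\]
The first inequality, applied to $h/y$, now proves the lemma with
$c=\min y/(2\ell\max y)$.
\end{proof}

Let $\kappa=\max_M|K|$. It is essential that the constant $c$ in the next result
depends on neither $m$ nor $s$.

\begin{Proposition}\label{prop:estimate}
Let $m\ge0$ be an integer and let $s\ge m\kappa$. Every $u\in C^\infty(SM,\C^n)$ with
$u|_{\partial SM}=0$ satisfies
\[
c^2\|V_m\Pi_mu\|^2+(s-m\kappa)\|\Pi_mu\|^2\le\|V\Pi_{m+1}X_su\|^2 .
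\]
\end{Proposition}

\begin{proof}
Use Lemma \ref{lem:pestov} with $h=\Pi_mu$. Only modes with $k-m\ge1$ occur in $h$,
and $s\Delta\phi-mK\ge s-m\kappa\ge0$. Together with Lemma \ref{lem:index} for $V_mh$,
this shows that the right-hand side of the identity is at least
$c^2\|V_mh\|^2+(s-m\kappa)\|h\|^2$.

Since $X_sh$ contains only modes $k\ge m$, the left-hand side equals
\[
\sum_{k\ge m}\big((k-m)^2-1\big)\|(X_sh)_k\|^2\le\sum_{k\ge m+2}k^2\|(X_sh)_k\|^2 .
\]
Finally, $(X_sh)_k=(X_su)_k$ for $k\ge m+2$, because $u-h$ has degree $\le m$.
\end{proof}

\section{Proof of Theorems \ref{thm:nonabelian} and \ref{thm:linear}}

Both theorems follow from the next statement, which is \cite[Theorem 5.5]{PS} up to
complex conjugation.

\begin{Theorem}\label{thm:holomorphic}
Let $\A\in C^\infty(SM,\C^{n\times n})$ have degree $\le1$. If
$u\in C^\infty(SM,\C^n)$ vanishes on $\partial SM$ and $(X+\A)u$ has degree $\le1$,
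then $u$ has degree $\le0$.
\end{Theorem}

\begin{proof}
By Lemma \ref{lem:flow} there is a smooth invertible $S$ with $XS-S\A=0$. After
multiplying $S$ by a constant we may assume $|S\xi|\ge2|\xi|$ on $SM$ for all
$\xi\in\C^n$. The Fourier series of $S$ converges in $C^1$, so we can fix $m\ge0$ such
that
\[
T:=\sum_{|k|\le m}S_k\qquad\text{and}\qquad E:=XT-T\A
\]
satisfy
\begin{equation}\label{eq:T}
|T\xi|\ge|\xi|\quad\text{for all }\xi\in\C^n,\qquad \|E\|_\infty\le c/2 .
\end{equation}

Now let $s\ge m\kappa$ and put
\[
q=\Pi_0(e^{sw}u),\qquad b=(X_s+\A)q .
\]
Then $q$ is smooth and vanishes on $\partial SM$. By \eqref{eq:Xs},
\[
b=e^{sw}(X+\A)u-(X_s+\A)(e^{sw}u-q).
\]
Both $e^{sw}$ and $e^{sw}u-q$ have degree $\le0$, so $b$ has degree $\le1$.

\smallskip
\emph{First application of the estimate.}
Since $\Pi_1b=0$, we have $\Pi_1X_sq=-\Pi_1(\A q)$. Apply Proposition
\ref{prop:estimate} to $q$, with $0$ in place of $m$. As $q$ contains only positive
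modes, $\|q\|\le\|Vq\|$, and we get
\begin{equation}\label{eq:first}
\sqrt s\,\|q\|\le\|V(\A q)\|\le C_1\|Vq\|,\qquad C_1=\|\A\|_\infty+\|V\A\|_\infty .
\end{equation}

\smallskip
\emph{Second application of the estimate.}
We compute
\[
X_s(Tq)=(XT)q+T(b-\A q)=Eq+Tb .
\]
The term $Tb$ has degree $\le m+1$, so it is annihilated by $\Pi_{m+1}$. Proposition
\ref{prop:estimate} for $Tq$, together with \eqref{eq:T}, yields
\begin{equation}\label{eq:high}
c\,\|V_m\Pi_m(Tq)\|\le\|V(Eq)\|\le\frac c2\|Vq\|+\|VE\|_\infty\|q\| .
\end{equation}
Since $Tq$ contains only modes $k>-m$, the difference
\[
V(Tq)-V_m\Pi_m(Tq)=i\sum_{k>-m}\min(k,m)\,(Tq)_k
\]
has norm at most $m\|Tq\|$. Hence, by \eqref{eq:T},
\begin{align*}
\|Vq\|\le\|TVq\|&\le\|V(Tq)\|+\|VT\|_\infty\|q\|\\
&\le\|V_m\Pi_m(Tq)\|+\big(m\|T\|_\infty+\|VT\|_\infty\big)\|q\| .
\end{align*}
Inserting \eqref{eq:high} and moving $\frac12\|Vq\|$ to the left gives
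\begin{equation}\label{eq:second}
\|Vq\|\le C_2\|q\|,\qquad
C_2=2\big(c^{-1}\|VE\|_\infty+m\|T\|_\infty+\|VT\|_\infty\big).
\end{equation}

\smallskip
By \eqref{eq:first} and \eqref{eq:second}, $\sqrt s\,\|q\|\le C_1C_2\|q\|$, where $C_1$
and $C_2$ do not depend on $s$. Choosing $s>\max(m\kappa,C_1^2C_2^2)$ forces $q=0$.
For this $s$ the function $e^{sw}u$ has degree $\le0$, and so does
$u=e^{-sw}(e^{sw}u)$.
\end{proof}

\begin{Corollary}\label{cor:basic}
Suppose that $\A$ and $f$ are smooth and contain only the modes $-1,0,1$. If
$I_{\A}f=0$, then $u^f$ is a smooth function of $x\in M$ alone, and it vanishes on
$\partial M$.
\end{Corollary}

\begin{proof}
By Lemma \ref{lem:smooth}, $u=u^f$ is smooth and vanishes on $\partial SM$. Theorem
\ref{thm:holomorphic} applies both to $(X+\A)u=-f$ and to the conjugate equation
$(X+\overline{\A})\bar u=-\bar f$. So $u$ and $\bar u$ have degree $\le0$, which means
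that $u=u_0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:linear}]
By Corollary \ref{cor:basic}, $p=-u^f$ belongs to $C^\infty(M,\C^n)$ and vanishes on
$\partial M$. The transport equation reads
\[
F(x)+\alpha_x(v)=\Phi(x)p(x)+dp_x(v)+A_x(v)p(x).
\]
Its even and odd parts in $v$ are the two asserted identities.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:nonabelian}]
By Lemma \ref{lem:pseudo}, equality of the scattering data means that
$I_{\mathbb{D}}(\A-\B)=0$. Corollary \ref{cor:basic}, with $\C^{n\times n}$ in place of
$\C^n$, shows that $U_{\A}U_{\B}^{-1}-\id$ is a smooth function on $M$ which vanishes
on $\partial M$. Thus $u=U_{\A}U_{\B}^{-1}$ is a smooth map $M\to GL(n,\C)$ with
$u|_{\partial M}=\id$. The odd and even parts of \eqref{eq:gauge} are $du+Au=uB$ and
$\Phi u=u\Psi$, as required.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BP} J. Bohr, G.P. Paternain, \emph{The transport Oka--Grauert principle for
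simple surfaces}, J. \'Ec. polytech. Math. \textbf{10} (2023); arXiv:2108.05125.

\bibitem{EG} N. Eptaminitakis, H. Grebnev, \emph{The non-Abelian X-ray transform on
simple asymptotically hyperbolic surfaces}, arXiv:2611.02264.

\bibitem{E} G. Eskin, \emph{On non-abelian Radon transform}, Russ. J. Math. Phys.
\textbf{11} (2004), 391--408.

\bibitem{GK} V. Guillemin, D. Kazhdan, \emph{Some inverse spectral results for
negatively curved 2-manifolds}, Topology \textbf{19} (1980), 301--312.

\bibitem{H} L. H\"ormander, \emph{The analysis of linear partial differential
operators III}, Springer, 1985.

\bibitem{JKR} S.R. Jathar, M. Kar, J. Railo, \emph{Loop group factorization method for
the magnetic and thermostatic nonabelian ray transforms}, arXiv:2312.06023.

\bibitem{No} R. Novikov, \emph{On determination of a gauge field on $\R^d$ from its
non-abelian Radon transform along oriented straight lines}, J. Inst. Math. Jussieu
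\textbf{1} (2002), 559--629.

\bibitem{PS18} G.P. Paternain, M. Salo, \emph{Carleman estimates for geodesic X-ray
transforms}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{56} (2023), 1339--1379;
arXiv:1805.02163.

\bibitem{PS} G.P. Paternain, M. Salo, \emph{The non-Abelian X-ray transform on
surfaces}, J. Differential Geom. (2024); arXiv:2006.02257.

\bibitem{PSU12} G.P. Paternain, M. Salo, G. Uhlmann, \emph{The attenuated ray transform
for connections and Higgs fields}, Geom. Funct. Anal. \textbf{22} (2012), 1460--1489.

\bibitem{PSU13} G.P. Paternain, M. Salo, G. Uhlmann, \emph{Tensor tomography on
surfaces}, Invent. Math. \textbf{193} (2013), 229--247.

\bibitem{PSU23} G.P. Paternain, M. Salo, G. Uhlmann, \emph{Geometric inverse problems,
with emphasis on two dimensions}, Cambridge University Press, 2023.

\bibitem{PU05} L. Pestov, G. Uhlmann, \emph{Two dimensional compact simple Riemannian
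manifolds are boundary distance rigid}, Ann. of Math. \textbf{161} (2005), 1093--1110.

\bibitem{PS86} A. Pressley, G. Segal, \emph{Loop groups}, Oxford University Press, 1986.

\bibitem{SU11} M. Salo, G. Uhlmann, \emph{The attenuated ray transform on simple
surfaces}, J. Differential Geom. \textbf{88} (2011), 161--187.

\bibitem{Sh} V.A. Sharafutdinov, \emph{On an inverse problem of determining a
connection on a vector bundle}, J. Inverse Ill-Posed Probl. \textbf{8} (2000), 51--88.

\bibitem{V} L.B. Vertgeim, \emph{Integral geometry with a matrix weight, and a
nonlinear problem of recovering matrices}, Soviet Math. Dokl. \textbf{44} (1992),
132--135.

\bibitem{W} H. Whitney, \emph{Differentiable even functions}, Duke Math. J.
\textbf{10} (1943), 159--160.

\bibitem{T1} \emph{Tensor tomography from two local theorems}, preprint,
arXiv:2612.35865.

\bibitem{T2} \emph{Local and global lens rigidity and tensor tomography on Riemannian
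surfaces}, preprint, arXiv:2612.40316.

\end{thebibliography}

\end{document}
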